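\documentclass{article}

\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newenvironment{proof}{\noindent\textsc{Proof: }}
{\hspace{\stretch{1}}$\Box$\medskip}

\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Cut ideals of $K_4$-minor free graphs\\ by monotone walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The generators of a cut ideal are the steps of a walk on lists of cuts that keeps fixed how often each edge is cut. Engstr\"om proved, with a toric fiber product theorem, that quadrics suffice exactly for the graphs without $K_4$-minors.

We give a short elementary proof. The numbers attached to the edges are allowed to change, but only monotonically, and the resulting stronger statement follows by deleting one vertex of degree at most two.
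\end{abstract}

\section{Introduction}

This paper gives a new proof of Engstr\"om's theorem \cite{E} on the generators of cut ideals. The interest in generators comes from statistics. Diaconis and Sturmfels \cite{DS} showed that binomials generating a toric ideal are the same thing as moves connecting all data sets with given marginals. A small example shows what this means for cuts, and also what has to be controlled in a proof.

\begin{example}\label{ex:square}
\emph{Place a coin on each vertex of the cycle $1-2-3-4-1$ and toss all of them twice. The data are the two sets of heads, and the marginal of an edge is the number of tosses in which its ends disagree. The outcomes}
\[ (\emptyset,\{1,3\}) \qquad \textrm{\emph{and}} \qquad (\{1\},\{3\}) \]
\emph{both have marginal one on every edge, and turning over coin $1$ in both tosses is a move between them. The coins $1$ and $3$ never disagree in the first outcome, and disagree twice in the second. So if we delete vertex $2$ and join its neighbors by an edge, the marginal of the new edge cannot be kept fixed.}
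\end{example}

The algebraic setting is due to Sturmfels and Sullivant \cite{SS}. Graphs are finite and simple, and $\mathbb{K}$ is any field.

\begin{definition}
Let $G$ be a graph on $V$ with at least one edge. A \emph{cut} is an unordered partition $A\mid B$ of $V$, where one part may be empty. Let $\mathbb{K}[q]$ have a variable $q_{A\mid B}$ for each cut, and let $\mathbb{K}[s,t]$ have variables $s_e,t_e$ for each edge. The \emph{cut ideal} $I_G$ is the kernel of
\[ \phi_G:\mathbb{K}[q]\rightarrow\mathbb{K}[s,t],\qquad
q_{A\mid B}\mapsto \prod_{e \textrm{ joins $A$ to $B$}} s_e \prod_{\textrm{other } e} t_e. \]
\end{definition}

\noindent
{\bf Theorem (Engstr\"om \cite{E}, conjectured in \cite{SS})} \emph{The ideal $I_G$ is generated in degree at most two if and only if $G$ has no $K_4$-minor.}\medskip

For connected graphs $I_G$ contains no linear forms, so the generators are quadrics. Disconnected graphs also have linear generators, since different cuts can cut the same edges.

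Sturmfels and Sullivant proved that a $K_4$-minor is an obstruction. Special classes of graphs were treated by Brennan and Chen \cite{BC} and by Nagel and Petrovi\'c \cite{NP}, and Ohsugi \cite{O} recently constructed quadratic Gr\"obner bases for cycles and connected ring graphs. Engstr\"om's proof of the general case rests on a theorem that assembles four families of generators when two graphs are glued along two non-adjacent vertices. It is combined with the clique sum theorem of \cite{SS} and a case analysis of series-parallel decompositions. Kr\'al', Norine, and Pangr\'ac \cite{KNP} studied binary graph models with the same decompositions, and Engstr\"om, Kahle, and Sullivant \cite{EKS} generalized the gluing theorem.

We neither use nor reprove any gluing theorem. Instead we show in Theorem~\ref{theo:walk} that lists of cuts with \emph{different} marginals can be connected, once a parity condition holds, so that every marginal changes monotonically. This statement survives the deletion in Example~\ref{ex:square}, and for equal marginals it is quadratic generation. The only outside result needed is Dirac's theorem on vertices of small degree.

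Several ideas are borrowed. The height is from \cite{E}, where it is made monotone for the one pair of vertices being glued; the point here is to require this on all edges at once, as the induction hypothesis. Deleting a vertex of small degree and lifting a walk step by step is how Las Vergnas and Meyniel \cite{LM} treated Kempe changes, and how Blasiak \cite{B} treated toric ideals of graphic matroids. Rauh and Sullivant \cite{RS} developed such lifting for Markov bases in general. The switching in Lemma~\ref{lemma:lift} is the usual symmetry of the cut polytope \cite{BM}.

\subsection{Basic notions of lists and heights}

A \emph{list} is a sequence $X=(X_1,\ldots,X_n)$ of subsets of $V$, and its monomial is $q_X=\prod_k q_{X_k\mid V\setminus X_k}$. A set \emph{separates} $u$ and $v$ if it contains exactly one of them. The \emph{height} $h_{uv}(X)$ is the number of positions $k$ such that $X_k$ separates $u$ and $v$. Thus
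\[ \phi_G(q_X)=\prod_{uv\in E(G)} s_{uv}^{\,h_{uv}(X)}\,t_{uv}^{\,n-h_{uv}(X)}. \]
As $\phi_G$ sends monomials to monomials, $I_G$ is spanned by the binomials $q_X-q_Y$ where $X$ and $Y$ have the same length and the same height on every edge.

The \emph{sum} of $X$ is the symmetric difference $\sigma(X)=X_1\sd\cdots\sd X_n$. Counting modulo two shows that $h_{uv}(X)$ is odd exactly when $\sigma(X)$ separates $u$ and $v$.

\section{Monotone walks and generators}

\begin{definition}
To \emph{flip} $S\subseteq V$ in two positions $i\neq j$ of a list is to replace $X_i$ and $X_j$ by $X_i\sd S$ and $X_j\sd S$. A \emph{walk} is a sequence of flips.
\end{definition}

Flips preserve the sum. If $S$ does not separate $u$ and $v$, then $h_{uv}$ is unchanged. If it does, then $h_{uv}$ changes by $2$, $0$, or $-2$, according to whether none, one, or both of $X_i,X_j$ separate $u$ and $v$.

\begin{definition}
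Fix a target list $Y$. A flip from $X$ to $X'$ is \emph{good for $uv$} if $h_{uv}(X')$ lies weakly between $h_{uv}(X)$ and $h_{uv}(Y)$.
\end{definition}

Along a walk ending in $Y$, the height $h_{uv}$ is monotone if and only if every flip is good for $uv$.

In the next two lemmas $X$ and $Y$ are lists of the same length $n$ with the same sum, and $u,v,w$ are vertices with $w\notin\{u,v\}$. We allow $u=v$.

\begin{lemma}\label{lemma:lift}
Suppose that flipping $S\subseteq V\setminus\{w\}$ in positions $i,j$ of $X$ is good for $uv$. Then the same change on $V\setminus\{w\}$ can be made by at most two flips that are good for both $uw$ and $vw$.
\end{lemma}

\begin{proof}
We may flip either $S$ or $S\cup\{w\}$. Say that $w$ \emph{follows} $v$ if we choose the one that does not separate $v$ and $w$; then $h_{vw}$ is unchanged. If $S$ does not separate $u$ and $v$, this leaves $h_{uw}$ unchanged too. So assume that $S$ separates them.

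Taking the symmetric difference of every set in $X$ and $Y$ with one fixed set commutes with flips, keeps the sums equal, and replaces each height $h$ by $h$ or $n-h$, the same way in all lists. It therefore preserves goodness, and we can assume that $X_i=\emptyset$.

\emph{Case 1: $X_j$ separates $w$ from one of $u,v$, say from $u$.} Let $w$ follow $v$. Exactly one of $X_i,X_j$ separates $u$ and $w$, so $h_{uw}$ is unchanged.

\emph{Case 2: $X_j$ keeps $u,v,w$ together, and some $X_k$ separates $w$ from both $u$ and $v$.} Then $k\neq i,j$. Flipping $\{w\}$ in positions $j,k$ changes neither $h_{uw}$ nor $h_{vw}$, and puts us in Case~1.

\emph{Case 3: $X_j$ keeps $u,v,w$ together, and there is no such $X_k$.} The absence of $X_k$ means that the triangle inequality through $w$ is tight for $X$. The given flip raises $h_{uv}$ and is good for $uv$, so
\[ h_{uw}(X)+h_{vw}(X)=h_{uv}(X)<h_{uv}(Y)\leq h_{uw}(Y)+h_{vw}(Y). \]
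By symmetry we can assume that $h_{uw}(X)<h_{uw}(Y)$. The difference is even, since the sums agree. Let $w$ follow $v$. This raises $h_{uw}$ by two, which is good.
\end{proof}

\begin{lemma}\label{lemma:last}
If $X$ and $Y$ agree on $V\setminus\{w\}$, then there is a walk from $X$ to $Y$ that only flips $\{w\}$, and along which $h_{uw}$ and $h_{vw}$ are monotone.
\end{lemma}

\begin{proof}
The set $D$ of positions with $X_k\neq Y_k$ has even size, since the sums agree. For $k\in D$, replacing $X_k$ by $Y_k$ changes $(h_{uw},h_{vw})$ by one of
\[ (1,1),\quad (1,-1),\quad (-1,-1),\quad (-1,1). \]
Space the elements of $D$ evenly around a circle, grouped in this order, and flip $\{w\}$ in each antipodal pair in turn.

The positions that raise $h_{uw}$ form an arc, and those that lower it form the complementary arc. A flip changes $h_{uw}$ only if its pair lies within one of these arcs. That arc then contains more than half of $D$, so all changes have the same sign. The same argument applies to $h_{vw}$.
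\end{proof}

Dirac \cite{D} proved that every graph of minimum degree at least three contains a subdivision of $K_4$. Hence a non-empty graph without a $K_4$-minor has a vertex of degree at most two.

\begin{theorem}\label{theo:walk}
Let $G$ be a graph on $V\neq\emptyset$ without a $K_4$-minor, and let $X$ and $Y$ be lists with the same length and the same sum. Then there is a walk from $X$ to $Y$ along which the height of every edge of $G$ is monotone.
\end{theorem}

\begin{proof}
We use induction on $|V|$. If $|V|=1$, there are no edges, and the lists differ in an even number of positions, which we flip in pairs.

Otherwise take a vertex $w$ of degree at most two. If it has two neighbors, call them $u$ and $v$, and let $H$ be $G-w$ with the edge $uv$ added if it is missing. If not, let $H=G-w$, and let $u=v$ be the neighbor of $w$, or any other vertex if $w$ is isolated. In both cases $H$ is a minor of $G$. By induction there is a walk from $X$ to $Y$, both restricted to $V\setminus\{w\}$, whose flips are good for all edges of $H$. In particular they are good for $uv$, trivially so if $u=v$.

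Carry out these flips one at a time on the full list, using Lemma~\ref{lemma:lift}. The sum never changes, so the lemma applies at each step. We reach a list that agrees with $Y$ on $V\setminus\{w\}$, and Lemma~\ref{lemma:last} takes it to $Y$. Every flip used is good for $uw$ and $vw$. The remaining edges of $G$ are edges of $H$, and their heights run through the same values as in the walk for $H$, with repetitions.
\end{proof}

Engstr\"om's theorem follows. To keep the proof self-contained we also include a direct argument for the direction due to Sturmfels and Sullivant, based on their quartic for $K_4$.

\begin{corollary}[Engstr\"om \cite{E}]
If $G$ has no $K_4$-minor, then $I_G$ is generated by binomials of degree at most two, and by quadrics if $G$ is connected. If $G$ has a $K_4$-minor, then $I_G$ is not generated in degree less than four.
\end{corollary}

\begin{proof}
{\bf Without a $K_4$-minor:} Let $X$ and $Y$ have the same positive length and the same height on every edge. By parity, $Z=\sigma(X)\sd\sigma(Y)$ separates the ends of no edge. Replacing $X_1$ by $X_1\sd Z$ therefore preserves the heights of the edges, and changes $q_X$ by a multiple of a linear binomial in $I_G$. If $G$ is connected, then $Z$ is $\emptyset$ or $V$, and $q_X$ does not change at all.

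Now the sums agree, and Theorem~\ref{theo:walk} gives a walk from $X$ to $Y$. The height of each edge is monotone and ends where it started, so it is constant. Each flip involves only two positions, and thus changes the monomial by a multiple of a quadratic binomial in $I_G$. These changes add up to $q_Y-q_X$.

{\bf With a $K_4$-minor:} By enlarging the branch sets of the minor, partition a component of $G$ into four connected, pairwise adjacent sets $W_1,\ldots,W_4$. Both
\[ X=(W_1,W_2,W_3,W_4) \quad\textrm{and}\quad
Y=(\emptyset,\,W_1\cup W_2,\,W_1\cup W_3,\,W_1\cup W_4) \]
have height two on the edges between different $W_a$, and zero on all other edges. So $q_X-q_Y\in I_G$.

In any list of length four with these heights, no set splits a $W_a$. The list therefore induces four cuts of $K_4$ with twelve cut edges in total. A cut of $K_4$ has $0$, $3$, or $4$ edges, so the sizes are either $3,3,3,3$, as for $X$, or $0,4,4,4$, as for $Y$. This divides the monomials with image $\phi_G(q_X)$ into two classes, and monomials from different classes have no common variable. A move by a binomial of degree less than four keeps a variable, so it stays in its class. Hence such binomials do not generate $q_X-q_Y$.
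\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} F.~Barahona and A.~R. Mahjoub. On the cut polytope. \emph{Math. Programming} {\bf 36} (1986), 157--173.

\bibitem{B} J.~Blasiak. The toric ideal of a graphic matroid is generated by quadrics. \emph{Combinatorica} {\bf 28} (2008), 283--297.

\bibitem{BC} J.~Brennan and G.~Chen. Toric geometry of series-parallel graphs. \emph{SIAM J. Discrete Math.} {\bf 23} (2009), 754--764.

\bibitem{DS} P.~Diaconis and B.~Sturmfels. Algebraic algorithms for sampling from conditional distributions. \emph{Ann. Statist.} {\bf 26} (1998), 363--397.

\bibitem{D} G.~A. Dirac. A property of 4-chromatic graphs and some remarks on critical graphs. \emph{J. London Math. Soc.} {\bf 27} (1952), 85--92.

\bibitem{E} A.~Engstr\"om. Cut ideals of $K_4$-minor free graphs are generated by quadrics. \emph{Michigan Math. J.} {\bf 60} (2011), 705--714. arXiv:0805.1762.

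\bibitem{EKS} A.~Engstr\"om, T.~Kahle, and S.~Sullivant. Multigraded commutative algebra of graph decompositions. \emph{J. Algebraic Combin.} {\bf 39} (2014), 335--372.

\bibitem{KNP} D.~Kr\'al', S.~Norine, and O.~Pangr\'ac. Markov bases of binary graph models of $K_4$-minor free graphs. \emph{J. Combin. Theory Ser. A} {\bf 117} (2010), 759--765.

\bibitem{LM} M.~Las Vergnas and H.~Meyniel. Kempe classes and the Hadwiger conjecture. \emph{J. Combin. Theory Ser. B} {\bf 31} (1981), 95--104.

\bibitem{NP} U.~Nagel and S.~Petrovi\'c. Properties of cut ideals associated to ring graphs. \emph{J. Commut. Algebra} {\bf 1} (2009), 547--565.

\bibitem{O} H.~Ohsugi. Quadratic Gr\"obner bases for cut ideals of cycles and ring graphs. Preprint, 2026. arXiv:2609.11512.

\bibitem{RS} J.~Rauh and S.~Sullivant. Lifting Markov bases and higher codimension toric fiber products. \emph{J. Symbolic Comput.} {\bf 74} (2016), 276--307.

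\bibitem{SS} B.~Sturmfels and S.~Sullivant. Toric geometry of cuts and splits. \emph{Michigan Math. J.} {\bf 57} (2008), 689--709.

\end{thebibliography}

\end{document}
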